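# Equidistribution of horocycle push-forwards at the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravotti bounded the rate at which horocycle push-forwards of transverse arcs equidistribute in a compact quotient of $\mathrm{SL}_2(\mathbb R)$, for observables with more than $11/2$ derivatives in $L^2$. We prove the optimal rate for observables with more than one derivative, and show that one derivative is not enough. We also find the optimal rate in each Hölder class of exponent less than one, and prove lower bounds at every base point and every large time. If the surface has no eigenvalue in $(0,1/4]$, the quadratic Wasserstein distance to Haar measure has exact order $\sqrt{\log t}/t$. These results follow from a two-sided estimate that is uniform in time and frequency.

## 1. Results

Let $G=\mathrm{SL}_2(\mathbb R)$, let $\Gamma<G$ be a cocompact lattice, and let $\mathrm{vol}$ be the Haar probability measure on $M=\Gamma\backslash G$. Put
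$$U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad V=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad a_\tau=\exp(\tau X).$$
The horocycle flow is $h_t(p)=p\exp(tU)$. The Casimir operator and the Laplacian are
$$\square=-X^2+X-UV,\qquad \Delta=-X^2-\tfrac12U^2-\tfrac12V^2 .$$
We give $M$ the metric in which $X,U/\sqrt2,V/\sqrt2$ are orthonormal. We write $\|f\|$ for the $L^2$ norm and $\|f\|_r=\|(1+\Delta)^{r/2}f\|$ for the norm of $W^r(M)$.

Let $\mu_0$ be the least positive eigenvalue of $\square$. When $-I\in\Gamma$, this is the first positive Laplace eigenvalue of $\Gamma\backslash\mathbb H$. Let $\nu_0=\operatorname{Re}\sqrt{1-4\mu_0}$. Let $\varepsilon_0=1$ if $\mu_0=1/4$, and $\varepsilon_0=0$ otherwise. Set
$$\theta=\frac{1-\nu_0}{2}\in(0,\tfrac12],\qquad \rho(T)=T^{-\theta}(1+\log T)^{\varepsilon_0}.$$
Thus $\rho(t^2)\asymp t^{-(1-\nu_0)}(\log t)^{\varepsilon_0}$ for $t\ge2$.

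Fix $\sigma>0$ and $W=vV+xX+uU$ with $v\ne0$. For $0\le S\le\sigma$ define
$$I_S(f;p,t)=\int_0^S f\big(h_t(p\exp sW)\big)\,ds-S\,\mathrm{vol}(f).$$

### Previous results

The main theorem of Ravotti [R1], which builds on Bufetov and Forni [BF], is
$$|I_S(f;p,t)|\ll\|f\|_r\,t^{-(1-\nu_0)}(\log t)^{\delta_0}\qquad(r>11/2),\tag{1}$$
where $\delta_0=1$ if $\mu_0\ge1/4$ and $\delta_0=0$ otherwise. By smoothing, (1) gives only the exponent $(1-\nu_0)\alpha/r$ for $f\in C^\alpha$.

Corso and Ravotti [CR] later obtained an asymptotic expansion for arbitrary translates of circle arcs, again for $r>11/2$. Their remainder is $O(T^{-1}\log T)$ for arcs of length about $T$. Corso [C] extended the expansion to geodesic translates of all homogeneous arcs that do not lie in a weak stable leaf. These expansions have no logarithm in the leading order when $\mu_0>1/4$, so we do not regard removing it from (1) as new in itself.

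For the special case of horocycle orbits, the known estimates use three derivatives (Burger [Bu]) or more [FF, St, R2]. The lower bounds that follow from [Rat, FF, BF] hold on average over the base point.

### New results

**Theorem 1.** Let $r>1$ and $0<\alpha<1$. For all $p\in M$, $0\le S\le\sigma$ and $t\ge2$:

**(a)** $|I_S(f;p,t)|\ll\|f\|_r\,\rho(t^2)$.

**(b)** $|I_S(f;p,t)|\ll\|f\|_{C^\alpha}\big(t^{-\alpha}+\rho(t^2)\big)$.

Moreover there is $t_0$ such that, for every $p\in M$ and every $t\ge t_0$:

**(c)** The functional $I_\sigma(\,\cdot\,;p,t)$ is unbounded for the norm $\|\cdot\|_1$, and
$$\sup_{\|f\|_r\le1}|I_\sigma(f;p,t)|\gg t^{-1},\qquad \sup_{\|f\|_{C^\alpha}\le1}|I_\sigma(f;p,t)|\gg t^{-\alpha}.$$

**(d)** Let $\pi_{p,t}$ be the law of $h_t(p\exp sW)$ for $s$ uniform in $[0,\sigma]$, and let $d_2$ be the quadratic Wasserstein distance. Then
$$\frac{\sqrt{\log t}}{t}\ll d_2(\pi_{p,t},\mathrm{vol})\ll\frac{\sqrt{\log t}}{t}+\rho(t^2).$$

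The constants and $t_0$ depend only on $\Gamma,W,\sigma,r,\alpha$.

For $r\le3/2$ a function in $W^r$ may be unbounded. The integral is then understood as a trace, that is, by continuous extension from $C^\infty(M)$.

If $\mu_0>1/4$, all the upper and lower bounds match, at every point and every large time. The rate in (d) is then the Ajtai–Komlós–Tusnády rate [AKT] for $t^2$ random points in a square.

If $\mu_0\le 1/4$ and $-I\in\Gamma$, the term $\rho(t^2)$ in (a) and (b) is necessary, for a known reason. For a real Laplace eigenfunction $f$ with eigenvalue $\mu_0$, the spherical function $\langle f\circ h_t,f\rangle$ has order $\rho(t^2)$. It is $O_f(\sup_{p,S}|I_S(f;p,t)|)$ by the integration by parts in [R1, §4].

Theorem 1 follows from a statement about general curves. Fix $B\ge1$. Call a $C^2$ curve $c:[0,1]\to M$ *admissible* if
$$c'(s)=U+\beta(s)X+\gamma(s)V,\qquad \|\beta\|_{C^1},\ \|\gamma\|_{C^1}\le B.$$
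Let $\mathcal W$ be the set of real weights $w=w_0\mathbf 1_J$, where $J\subset[0,1]$ is an interval and $\|w_0\|_{C^2[0,1]}\le1$. **Throughout, $T=e^\tau$.** Define
$$m(\tau)(f)=m_{c,w}(\tau)(f)=\int_0^1w(s)f\big(c(s)a_{-\tau}\big)\,ds,\qquad \bar m(\tau)(f)=m(\tau)\big(f-\mathrm{vol}(f)\big).$$
For $N\ge1$, let $E_N$ be the span of the eigenfunctions of $\Delta$ with eigenvalue at most $N^2$. For a linear functional $D$ put
$$|D|_N=\sup\{|D(f)|:f\in E_N,\ \|f\|\le1\}.$$

**Theorem 2.** Let $c$ be admissible and $w\in B\mathcal W$. The following hold for all $N,T\ge1$, with constants depending only on $\Gamma$ and $B$.

**(i)** $|\bar m(\tau)|_N\ll NT^{-1/2}+N^\theta\rho(T)$.

**(ii)** There is $N_0$ such that $|\bar m(\tau)|_N\gg NT^{-1/2}$ whenever $\int w=1$ and $N\ge N_0$.

**(iii)** There are distributions $m^\infty(\tau)$ such that
$$|\bar m(\tau)-m^\infty(\tau)|_N\ll N^{3/2}\,T^{-1}(1+\log T).$$
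If $\square f=\mu f$ with $\mu\le0$, then $m^\infty(\tau)(f)=0$. If $\mu>0$, then $m^\infty(\tau)(f)$ is a linear combination of $T^{-(1\pm\sqrt{1-4\mu})/2}$, or of $T^{-1/2}$ and $T^{-1/2}\log T$ when $\mu=1/4$.

**Corollary 3.** Let $c,w$ be as in Theorem 2. Then (a) and (b) hold for $T\ge1$ with $\bar m(\tau)$ in place of $I_S$ and $\sqrt T$ in place of $t$. If $w\ge0$ and $\int w=1$, so do (c) and (d) for large $T$, with $m(\tau)$ in place of $\pi_{p,t}$. In addition, for every $r>3/2$,
$$|\bar m(\tau)(f)-m^\infty(\tau)(f)|\ll\|f\|_r\,T^{-1}(1+\log T).$$

The last estimate gives an expansion with the remainder of [CR], for non-homogeneous curves and with $3/2$ in place of $11/2$. The choice $\beta=\gamma=0$, $w=1$ gives all these statements for horocycle ergodic averages of length $T$.

### Method

The Casimir operator gives a differential equation in $\tau$. This idea is due to Ratner [Rat] and Burger [Bu], and is used in [St, R2, CR, C]. Solving the equation from $\tau=0$ with supremum bounds loses derivatives.

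At frequency $N$ we instead start at $T\asymp N$. Until then, a ball of radius $1/N$ meets boundedly many strands of the curve, which gives the right bound directly. Afterwards the source term is a small multiple of the quantity being estimated, taken at frequency $N+4$, and it can be absorbed. Endpoints are handled by renormalising dyadic subarcs, in the spirit of [FF, BF].

## 2. Preliminaries

We use the following standard facts.

- $L^2(M)$ is the orthogonal sum of the eigenspaces $H_\mu$ of $\square$, and the eigenvalues have no accumulation point in $\mathbb R$.
- Each $H_\mu$ is a finite sum of irreducible representations. Each character of $\mathrm{SO}(2)$ occurs at most once in each of them.
- $\|f\|_{C^k}\ll\|f\|_{k+2}$.
- $\mathrm{vol}$ is the only $h_t$-invariant probability measure on $M$ [Fu].

Write $R_gf(z)=f(zg)$. There is a $G$-invariant splitting
$$L^2(M)=\mathbb C\oplus\mathcal H^{\rm p}\oplus\mathcal H^{\rm e}\oplus\mathcal H^{\rm d}.$$
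Here $\mathcal H^{\rm p}$ corresponds to $\mu>1/4$, $\mathcal H^{\rm e}$ to $0<\mu\le1/4$, and $\mathcal H^{\rm d}$ to the mean-zero functions with $\mu\le0$. Put $\mathcal H^*=\mathcal H^{\rm p}\oplus\mathcal H^{\rm d}$. Since $\square$ commutes with $\Delta$, each $E_N$ splits accordingly. We write $|D|_N^{\rm p}$, $|D|_N^{\rm e}$, $|D|_N^{\rm d}$, $|D|_N^*$ for the norms of $D$ on the corresponding parts of $E_N$.

Let $\Theta=(U-V)/2$. Then $\Delta=\square-2\Theta^2\ge-\Theta^2$. A joint eigenfunction in $E_N$ with $\Theta f=\frac{in}2f$ has $\Delta$-eigenvalue $\mu+n^2/2$, and $|n|\le2N$. The operator $V$ preserves $\mu$ and changes $n$ by $0$ or $\pm2$. Also $\|Vf\|^2\le2\langle\Delta f,f\rangle$. Hence
$$VE_N\subset E_{N+2},\qquad\|Vf\|\le\sqrt2\,N\|f\|\quad(f\in E_N).\tag{2}$$

Let $P_N$ be the orthogonal projection onto $E_N$. For a distribution $D$ and smooth $f$, dyadic decomposition gives
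$$|D(f)|\le|D|_1\|f\|+\sum_{N=1,2,4,\dots}|D|_{2N}\,\|(1-P_N)f\|.\tag{3}$$
In the same way, if $|D|_{N'}\le AN'$ for all $N'\ge N$, then
$$|D((1-P_N)f)|\le4AN^{-1}\|\Delta f\|.\tag{4}$$

For $0<\epsilon\le1$ let $f_\epsilon=\int\psi_\epsilon(g)R_gf\,dg$. Here $\psi_\epsilon\ge0$ is a standard smooth bump of integral one, supported in the $\epsilon$-ball about the identity. Then
$$|f_\epsilon(z)-f(z)|+\epsilon^2|\Delta f_\epsilon(z)|\ll\sup_{d(z,z')\le\epsilon}|f(z')-f(z)|.\tag{5}$$

We normalise by
$$y_{c,w}(\tau)=T^{1/2}m_{c,w}(\tau),\qquad \bar y(\tau)=T^{1/2}\bar m(\tau).$$
These make sense for any bounded weight. Dots denote derivatives in $\tau$.

## 3. Short times

**Lemma 4.** If $c$ is admissible, $|w|\le1$ and $N,T\ge1$, then $|y_{c,w}(\tau)|_N\ll N+T$.

*Proof.* Since $|\cdot|_N$ increases with $N$, we may assume $N\ge T$. Let $\epsilon=\epsilon_1/N$, where $\epsilon_1$ is a small constant. We claim that for every $z\in M$ the set
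$$\Sigma=\{s\in[0,1]:d(c(s)a_{-\tau},z)<\epsilon\}$$
has measure $O(\epsilon/T)$.

If $s\in\Sigma$, then $c(s)=za_\tau b$ with $b=a_{-\tau}ga_\tau$ and $g=I+O(\epsilon)$. Conjugation divides $g_{12}$ by $T$ and multiplies $g_{21}$ by $T$. As $\epsilon T\le\epsilon_1$, the matrix $b$ lies in a fixed compact set, and
$$b_{11}\ge\tfrac12,\qquad|b_{12}|\ll\epsilon/T.$$
Lift $za_\tau$ and $c$ to $\tilde z$ and $\tilde c$ inside a fixed compact subset of $G$. Then $b=\tilde z^{-1}g_0\tilde c(s)$ for one of $O(1)$ elements $g_0\in\Gamma$.

Fix $g_0$ and regard this expression as a function $b(s)$ on $[0,1]$. It satisfies $b'=b(U+\beta X+\gamma V)$, so
$$b_{12}'=b_{11}-\tfrac12\beta b_{12},\qquad b_{12}''=O(1).$$
At the points of $\Sigma$ associated with $g_0$ we have $b_{12}'\ge1/3$. Cut $[0,1]$ into $O(1)$ intervals on which $b'_{12}$ varies by at most $1/6$. On any of them that contains such a point, $b_{12}'\ge1/6$. There the condition $|b_{12}|\ll\epsilon/T$ defines a set of measure $O(\epsilon/T)$. This proves the claim.

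The Sobolev inequality on a three-dimensional ball, rescaled, gives
$$|f(z')|^2\ll\epsilon^{-3}\int_{d(z,z')<\epsilon}\ \sum_{j\le2}\epsilon^{2j}|\nabla^jf(z)|^2\,d\mathrm{vol}(z).$$
By the claim and Fubini's theorem, for $f\in E_N$,
$$\int_0^1|f(c(s)a_{-\tau})|^2ds\ll\epsilon^{-2}T^{-1}\sum_{j\le2}\epsilon^{2j}\|f\|_j^2\ll N^2T^{-1}\|f\|^2.$$
Cauchy–Schwarz finishes the proof. ∎

## 4. The differential equation

Let $w=w_0\mathbf 1_J\in\mathcal W$ with $J=[s_1,s_2]$, and write $w'=w_0'\mathbf 1_J$. The curve $c(s)a_{-\tau}$ has tangent $e^\tau U+\beta X+e^{-\tau}\gamma V$. For any weight, $\dot m(f)=-m(Xf)$. So for smooth $h$, integration by parts in $s$ gives
$$e^{\tau}m_{c,w}(Uh)=\big[w_0(s)h(c(s)a_{-\tau})\big]_{s_1}^{s_2}-m_{c,w'}(h)+\dot m_{c,w\beta}(h)-e^{-\tau}m_{c,w\gamma}(Vh).\tag{6}$$

In particular $m(\tau)(Uh)=O_h(e^{-\tau})$. Every weak-$*$ limit of $m(\tau)$ is therefore an $h_t$-invariant signed measure, and so is a multiple of $\mathrm{vol}$. Hence
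$$y(\tau)(f)=o(e^{\tau/2})\quad\text{as }\tau\to\infty,\quad\text{if }\mathrm{vol}(f)=0.\tag{7}$$

The formula for $\square$ gives $\ddot m(f)+\dot m(f)+m(\square f)=-m(UVf)$. Using (6) with $h=Vf$, we obtain
$$\ddot y(f)+y\big((\square-\tfrac14)f\big)=F_0(f)+\dot F_1(f),\tag{8}$$
where
$$\begin{aligned}F_0(f)&=e^{-\tau}y_{c,\,w'-w\beta/2}(Vf)+e^{-2\tau}y_{c,w\gamma}(V^2f)-e^{-\tau/2}\big[w_0(s)(Vf)(c(s)a_{-\tau})\big]_{s_1}^{s_2},\\ F_1(f)&=-e^{-\tau}y_{c,w\beta}(Vf).\end{aligned}\tag{9}$$
Bounding each term trivially, for $\tau\ge0$,
$$|F_0(f)|+|F_1(f)|\ll e^{-\tau/2}\big(\|Vf\|_\infty+e^{-\tau}\|V^2f\|_\infty\big)\ll e^{-\tau/2}\|f\|_4.\tag{10}$$

**The main term.** For $\mu>0$ consider the equation
$$\ddot\zeta+(\mu-\tfrac14)\zeta=0.\tag{11}$$
Its characteristic roots have real parts in $(-\frac12,\frac12)$. Let $\Phi_\mu$ be the solution with $\Phi_\mu(0)=0$ and $\dot\Phi_\mu(0)=1$. For smooth $f\in H_\mu$ define
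$$y^\infty(\tau)(f)=y(\tau)(f)-\int_\tau^\infty\Big(\Phi_\mu(\xi-\tau)F_0(\xi)(f)-\dot\Phi_\mu(\xi-\tau)F_1(\xi)(f)\Big)d\xi.\tag{12}$$
By (10) the integral converges and is $O_\mu(e^{-\tau/2}\|f\|_4)$. Differentiating it twice shows that it solves (8). Thus $y^\infty(\cdot)(f)$ solves (11), and we extend it as a solution to all $\tau\in\mathbb R$.

No nonzero solution of (11) is $O(e^{-\tau/2})$. So $y^\infty(\cdot)(f)$ is the *unique* solution of (11) that differs from $y(\cdot)(f)$ by $O(e^{-\tau/2})$. In particular it is additive in $w$.

Set $y^\infty=0$ on $H_\mu$ for $\mu\le0$. By linearity $y^\infty$ is now defined on every $E_N$. Put $m^\infty=e^{-\tau/2}y^\infty$.

For eigenvalues $\mu>1/4$, the numbers $\kappa=\sqrt{\mu-1/4}$ are bounded away from zero. For $\zeta=A_+e^{i\kappa\tau}+A_-e^{-i\kappa\tau}$ and any $\tau_1$,
$$\int_{\tau_1}^{\tau_1+1}|\zeta|^2\ge\Big(1-\frac{|\sin\kappa|}{\kappa}\Big)\big(|A_+|^2+|A_-|^2\big)\gg\sup|\zeta|^2.$$
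Sum this over an orthonormal basis of $E_N\cap\mathcal H^{\rm p}$ consisting of Casimir eigenfunctions. Uniformly in $N$ and $\tau_1$, we get
$$\sup_{\tau\in\mathbb R}|y^\infty(\tau)|_N^{\rm p}\ll\max_{\tau_1\le\tau\le\tau_1+1}|y^\infty(\tau)|_N^{\rm p}.\tag{13}$$

**Lemma 5.** Let $\tau_0\ge0$ and $q\in\{\frac12,1\}$. Suppose that $|y(\tau)|_N^*\le Q$ on $[\tau_0,\tau_0+1]$, and that
$$|F_0(\tau)|^*_N+|F_1(\tau)|_N^*\le Qe^{-q(\tau-\tau_0)}\qquad(\tau\ge\tau_0).$$
Then $|y(\tau)|_N^*\ll Q$ for $\tau\ge\tau_0$. If $q=1$, then also $|y(\tau)-y^\infty(\tau)|_N^*\ll Qe^{-(\tau-\tau_0)/2}$.

*Proof.* Work in an orthonormal basis of Casimir eigenfunctions, so that the norms are $\ell^2$ norms of coordinates.

On $\mathcal H^{\rm p}$ the functions $\Phi_\mu$ and $\dot\Phi_\mu$ are uniformly bounded. By (12) and Minkowski's inequality, $|y-y^\infty|_N^{\rm p}\ll Qe^{-q(\tau-\tau_0)}$. Then (13) with $\tau_1=\tau_0$ gives $|y^\infty|_N^{\rm p}\ll Q$ at all times. This proves both claims on $\mathcal H^{\rm p}$.

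For a coordinate in $\mathcal H^{\rm d}$ put $\kappa=\sqrt{1/4-\mu}\ge1/2$. A bounded solution of (8) on $[\tau_0,\infty)$ is
$$\zeta(\tau)=\frac12\int_{\tau_0}^\infty e^{-\kappa|\tau-\xi|}\Big(-\kappa^{-1}F_0(\xi)+\operatorname{sgn}(\tau-\xi)F_1(\xi)\Big)d\xi.$$
The difference $y-\zeta$ is a combination of $e^{\pm\kappa\tau}$, and (7) excludes the growing term. So
$$y(\tau)=\zeta(\tau)+e^{-\kappa(\tau-\tau_0)}\big(y(\tau_0)-\zeta(\tau_0)\big).$$
By Minkowski's inequality, the $\ell^2$ norm of the coordinates $\zeta(\tau)$ is
$$\ll Q\int_{\tau_0}^\infty e^{-|\tau-\xi|/2}e^{-q(\xi-\tau_0)}d\xi .$$
This is $O(Q)$, and it is $O(Qe^{-(\tau-\tau_0)/2})$ if $q=1$. Since $y^\infty=0$ on $\mathcal H^{\rm d}$, both claims follow. ∎

## 5. The main estimate

**Rescaling.** For $I=[s_0,s_0+\ell]\subset[0,1]$ put
$$c_I(s)=c(s_0+\ell s)\,a_{\log\ell},\qquad w^I(s)=w(s_0+\ell s).$$
The tangent of $c_I$ is $U+\ell\beta^IX+\ell^2\gamma^IV$, so $c_I$ is admissible with the same $B$. If $w$ is supported in $I$, a change of variables gives
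$$y_{c,w}(\tau)=\ell^{1/2}\,y_{c_I,w^I}(\tau+\log\ell).\tag{14}$$
By uniqueness, the same identity holds for $y^\infty$.

**Decomposition at scale $\eta$.** Let $\mathcal W_0$ consist of the $w\in\mathcal W$ with $J=[0,1]$ and $w(0)=w(1)=0$. For $0<\eta\le1$, every $w\in\mathcal W$ is a finite sum of pieces of two kinds.

- *Smooth pieces.* Each is supported in an interval $I$ of length $\ell\in[\eta,1]$, and its rescaling to $I$ lies in $C\mathcal W_0$. There are $O(1)$ of them for each dyadic range of $\ell$.
- *End pieces.* There are at most four. Each is supported in an interval of length $\eta$, and its rescaling lies in $C\mathcal W$.

Here $C$ is an absolute constant. To see this, take a smooth $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_d(s)=\chi(\frac{s-s_1}d)\chi(\frac{s_2-s}d)$, and write
$$w=w(1-\chi_\eta)+\sum_{d=\eta,2\eta,4\eta,\dots}w(\chi_d-\chi_{2d}).$$
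The first term is supported in $J$, within $2\eta$ of its endpoints. Cutting it sharply gives the end pieces. The term with index $d$ vanishes if $|J|\le2d$. It is one smooth piece, with $I=J$, if $2d<|J|\le8d$. It is a sum of two smooth pieces, with $\ell=4d$, if $|J|>8d$.

**Proposition 6.** Let $c$ be admissible and $w\in\mathcal W$. For all $N,T\ge1$,
$$|y(\tau)|_N^*+|y^\infty(\tau)|_N^*\ll N.\tag{15}$$
If $T\ge N$, then
$$|y(\tau)-y^\infty(\tau)|_N^*\ll N^{3/2}T^{-1/2}\big(1+\log(T/N)\big).\tag{16}$$

*Proof.* Let $A(N)$ be the supremum of $|y_{c,w}(\tau)|_N^*$ over all admissible $c$, all $w\in\mathcal W$ and all $\tau\ge0$. Let $A_0(N)$ be the same supremum with $w\in\mathcal W_0$.

*Step 1: reduction to $\mathcal W_0$.* Decompose $w$ at scale $\eta=1/T$ and apply (14). All rescaled times are nonnegative, and $\sum\ell^{1/2}\ll1$ over the smooth pieces. The end pieces have rescaled time $0$, so Lemma 4 bounds them. Hence
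$$A(N)\ll A_0(N)+N.\tag{17}$$

*Step 2: a polynomial bound.* By (10) and Lemma 4, Lemma 5 applies with $\tau_0=0$, $q=\frac12$ and $Q\ll N^4$. Thus $A(N)\ll N^4$.

*Step 3: a recursion.* Any $g\in C^1[0,1]$ can be written as
$$g=g(1)\mathbf 1_{[0,1]}-\int_0^1g'(s)\mathbf 1_{[0,s]}\,ds.$$
So $|y_{c,g}(\tau)|_N^*\ll\|g\|_{C^1}A(N)$.

Let $w\in\mathcal W_0$. The boundary term in (9) vanishes, and the three weights in (9) are bounded in $C^1[0,1]$. Let $K\ge1$ and $\tau_0=\log(KN)$. Since $V$ preserves $\mathcal H^*$, (2) gives, for $\tau\ge\tau_0$,
$$|F_0(\tau)|_N^*+|F_1(\tau)|_N^*\ll\big(Ne^{-\tau}+N^2e^{-2\tau}\big)A(N+4)\ll K^{-1}A(N+4)\,e^{-(\tau-\tau_0)}.$$
For $0\le\tau\le\tau_0+1$, Lemma 4 gives $|y(\tau)|_N^*\ll KN$. So Lemma 5 applies with $q=1$ and
$$Q\ll KN+K^{-1}A(N+4).\tag{18}$$
Together with (17), this yields
$$A(N)\le C_1KN+C_1K^{-1}A(N+4),$$
where $C_1\ge1$ is independent of $K$ and $N$. Take $K=2C_1$ and iterate. By Step 2, $2^{-n}A(N+4n)\to0$. Therefore
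$$A(N)\ll\sum_{n\ge0}2^{-n}(N+4n)\ll N.$$
For fixed $N$ we have $|y-y^\infty|_N^{\rm p}\to0$ as $\tau\to\infty$. Letting $\tau_1\to\infty$ in (13) gives $|y^\infty|_N^*\ll N$. This proves (15).

*Step 4: the remainder.* For $w\in\mathcal W_0$ take $K=1$ in (18). Now $Q\ll N$, so Lemma 5 gives $|y-y^\infty|_N^*\ll N(N/T)^{1/2}$ for $T\ge N$.

Decompose a general $w\in\mathcal W$ at scale $\eta=N/T$. By (14), each smooth piece contributes
$$\ll\ell^{1/2}N\big(N/(\ell T)\big)^{1/2}=N^{3/2}T^{-1/2},$$
and there are $O(1+\log(T/N))$ of them. By (14) and (15), each end piece contributes $O(\eta^{1/2}N)=O(N^{3/2}T^{-1/2})$. This proves (16). ∎

## 6. Small eigenvalues

The space $\mathcal H^{\rm e}$ is a finite sum of irreducible representations. The following bound, and its proof, are due to Bernstein and Reznikov [BR].

**Lemma 7.** If $f\in E_N\cap\mathcal H^{\rm e}$, then $\|f\|_\infty\ll N^{1/2}\|f\|$.

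*Proof.* Let $(\phi_j)$ be an orthonormal basis of $\mathcal H^{\rm e}$ consisting of joint eigenfunctions of $\square$ and $\Theta$, with $\Delta\phi_j=\lambda_j\phi_j$. By Cauchy–Schwarz,
$$k(z):=\sum_j\frac{|\phi_j(z)|^2}{1+\lambda_j/N^2}=\sup_f\frac{|f(z)|^2}{\|f\|^2+N^{-2}\|\nabla f\|^2},$$
where $f$ runs over the nonzero smooth functions in $\mathcal H^{\rm e}$. The first expression gives
$$\int k\,d\mathrm{vol}\ll\sum_{n\in\mathbb Z}\Big(1+\frac{n^2}{2N^2}\Big)^{-1}\ll N.$$
Choose a compact $\Omega\subset G$ with $z\Omega=M$ for all $z$. For $g\in\Omega$, the operator $R_g$ preserves $\mathcal H^{\rm e}$ and changes the denominator in the supremum by a bounded factor. So $k(zg)\ll k(z)$. Hence $\sup k\ll\int k\ll N$. ∎

**Proposition 8.** Let $c$ be admissible and $w\in\mathcal W$. If $T\ge N$, then
$$|y(\tau)-y^\infty(\tau)|_N^{\rm e}\ll N^{3/2}T^{-1/2},\qquad|m^\infty(\tau)|_N^{\rm e}\ll\rho(T/N).$$
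If $1\le T\le N$, then $|m^\infty(\tau)|_N^{\rm e}\ll N/T$.

The bounds on $m^\infty$ reflect the Sobolev orders of invariant distributions found in [FF]. We give a direct argument.

*Proof.* It suffices to treat one eigenvalue $\mu\in(0,\frac14]$. If $f\in E_N\cap H_\mu$ and $e^\xi\ge N$, then Lemma 7 and (2) give
$$\|Vf\|_\infty+e^{-\xi}\|V^2f\|_\infty\ll N^{3/2}\|f\|.$$
The first estimate now follows from (10) and (12).

Next let $f\in H_\mu$ be any smooth function. The function $\tau\mapsto m^\infty(\tau)(f)$ solves $\ddot\zeta+\dot\zeta+\mu\zeta=0$. By (10) and (12) it is $O(\|f\|_4)$ on $[0,1]$. Therefore
$$|m^\infty(\tau)(f)|\ll\omega(\tau)\|f\|_4,\qquad\omega(\tau)=\begin{cases}\rho(e^\tau),&\tau\ge0,\\e^{-\tau},&\tau\le0.\end{cases}\tag{19}$$
The uniqueness of $y^\infty$, together with (6), gives
$$m^\infty(\tau)(Uf)=0,\qquad m^\infty(\tau)(R_{a_{-\xi}}f)=m^\infty(\tau+\xi)(f).\tag{20}$$
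In particular $m^\infty(\tau)$ is invariant under $R_{\exp sU}$.

Choose $\varphi,\psi\in C_c^\infty(\mathbb R)$ such that $\int\varphi=1$, and such that $\int\psi\zeta=\zeta(0)$ for every solution of $\ddot\zeta+\dot\zeta+\mu\zeta=0$. The latter amounts to two independent linear conditions on $\psi$. Put
$$\mathcal Af=\iint\varphi(s)\psi(\xi)\,R_bf\,ds\,d\xi,\qquad b=\exp(sU)a_{-\xi}.$$
By (20), $m^\infty(\tau)(\mathcal Af)=m^\infty(\tau)(f)$. We claim that
$$\|\mathcal Af\|_4\ll\sum_{j\le4}\|V^jf\|.$$
Let $Z$ be a monomial of degree at most four in $U,X,V$. By the Poincaré–Birkhoff–Witt theorem, $ZR_b$ is a combination of the operators $R_bU^iX^kV^j$ with $i+k+j\le4$, with coefficients smooth in $(s,\xi)$. Since $R_bU=e^{-\xi}\partial_sR_b$ and $R_bX=-\partial_\xi R_b$, integration by parts removes the factors $U$ and $X$. This proves the claim.

So in (19) we may replace $\|f\|_4$ by $\sum_{j\le4}\|V^jf\|$. Now use (20) with $\xi=\log N$, and the relation $VR_{a_{-\xi}}=e^{-\xi}R_{a_{-\xi}}V$. For $f\in E_N\cap H_\mu$ we get
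$$|m^\infty(\tau)(f)|\ll\omega(\tau-\log N)\sum_{j\le4}N^{-j}\|V^jf\|\ll\omega(\tau-\log N)\|f\|.$$
This gives both bounds on $m^\infty$. ∎

## 7. Proof of Theorem 2

**Part (i).** For $T\le N$ use Lemma 4. For $T\ge N$, Propositions 6 and 8 give
$$|\bar m|_N\ll NT^{-1/2}+N^{3/2}T^{-1}+\rho(T/N)\ll NT^{-1/2}+N^\theta\rho(T).$$

**Part (iii).** For $T\ge N$, the same propositions give
$$|\bar y(\tau)-y^\infty(\tau)|_N\ll N(N/T)^{1/2}\big(1+\log(T/N)\big).\tag{21}$$
For $T\le N$, both $|\bar m|_N$ and $|m^\infty|_N$ are $\ll NT^{-1/2}\le N^{3/2}/T$. These bounds also show that $m^\infty(\tau)$ extends to a distribution. Its form on each $H_\mu$ follows from (11).

**Part (ii).** We first prove the bound at frequencies above $\sqrt T$, and then propagate it to all later times.

*Step 1. There are constants $L_1,\delta_1>0$ such that $|\bar y(\tau)|_N\ge\delta_1N$ whenever $N\ge L_1\sqrt T$.*

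Let $\epsilon=L/N$, where $L\le L_1$ will be chosen below. The curve $c\,a_{-\tau}$ has length $O(T)$, so its $3\epsilon$-neighbourhood has volume $O(T\epsilon^2)$. Mollify the indicator of its $2\epsilon$-neighbourhood at scale $\epsilon$, and call the result $\phi$. Then $\phi=1$ on the curve, so $m(\tau)(\phi)=1$. By (5),
$$\mathrm{vol}(\phi)\ll T\epsilon^2,\qquad\|\phi\|\ll\sqrt T\,\epsilon,\qquad\|\Delta\phi\|\ll\sqrt T/\epsilon.$$
Since $\theta>0$, part (i) gives $|\bar m|_{N'}\ll N'T^{-1/2}$ for all $N'\ge\sqrt T$. So (4) gives $|\bar m((1-P_N)\phi)|\ll1/L$.

Fix $L\ge1$ so that this is at most $1/4$. Then fix $L_1$ so that $\mathrm{vol}(\phi)\le1/4$. We obtain $|\bar m(P_N\phi)|\ge1/2$. Hence $|\bar m|_N\gg(\sqrt T\epsilon)^{-1}\gg NT^{-1/2}$.

*Step 2. Propagation.* Let $K$ be a large constant, and let $N\ge L_1^2K$ be large in terms of $K$. Put $\tau_1=\log(KN)$. Step 1 covers all $0\le\tau\le\tau_1$. For $\tau\ge\tau_1$, (21) gives
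$$|\bar y(\tau)-y^\infty(\tau)|_N\ll K^{-1/3}N.\tag{22}$$
By Proposition 8, $|y^\infty(\tau_1)|_N^{\rm e}\ll\sqrt{KN}$. Thus, for $K$ and then $N$ large, Step 1 at time $\tau_1$ implies
$$|y^\infty(\tau_1)|_N^{\rm p}\ge\delta_1N/2.$$

Fix $\tau\ge\tau_1$. By (13) there is $\xi\in[0,1]$ with $|y^\infty(\tau+\xi)|_N^{\rm p}\ge2\delta_2N$, where $\delta_2>0$ does not depend on $K$. If $K$ was chosen large enough, (22) gives a unit vector $f\in E_N\cap\mathcal H^{\rm p}$ with $|y(\tau+\xi)(f)|\ge\delta_2N$.

Put $h=R_{a_{-\xi}}f\in\mathcal H^{\rm p}$. Then
$$\|h\|=1,\qquad\|\Delta h\|\ll N^2,\qquad|y(\tau)(h)|\ge\delta_2N/2.$$
Apply (4) to the restriction of $y(\tau)$ to $\mathcal H^{\rm p}$, using (15). This gives $|y(\tau)((1-P_{L_2N})h)|\ll N/L_2$ for $L_2\ge1$. For a large constant $L_2$ we conclude that $|\bar y(\tau)|_{L_2N}\ge\delta_2N/4$.

So $|\bar y(\tau)|_{L_2N}\gg N$ for all $\tau\ge0$ and all large $N$. This is (ii). ∎

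## 8. Proofs of Corollary 3 and Theorem 1

**Sobolev upper bounds.** Insert Theorem 2(i) and $\|(1-P_N)f\|\le N^{-r}\|f\|_r$ into (3). The sum converges for $r>1$, and $T^{-1/2}\le\rho(T)$. This proves (a). In the same way, Theorem 2(iii) gives the expansion for $r>3/2$.

**Hölder upper bound.** Let $\|f\|_{C^\alpha}\le1$ and $\epsilon=T^{-1/2}$. By (5), replacing $f$ by $f_\epsilon$ costs $O(T^{-\alpha/2})$. Also by (5),
$$\|(1-P_N)f_\epsilon\|\ll\begin{cases}N^{-2}\epsilon^{\alpha-2},&N\ge1/\epsilon,\\N^{-\alpha},&N\le1/\epsilon.\end{cases}$$
The second case follows from the first by comparing $f_\epsilon$ with $f_{1/N}$.

Insert this into (3). The term $NT^{-1/2}$ of Theorem 2(i) contributes $\ll T^{-1/2}\epsilon^{\alpha-1}=T^{-\alpha/2}$. The term $N^\theta\rho(T)$ contributes $O(\rho(T))$ if $\alpha>\theta$. If $\alpha\le\theta$, it contributes
$$\ll\rho(T)\,T^{(\theta-\alpha)/2}(1+\log T)\ll T^{-\alpha/2}.$$
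This proves (b).

**Lower bounds.** From now on $m=m(\tau)$ is a probability measure. Theorem 2(ii) with $N=N_0$ gives $\sup_{\|f\|_r\le1}|\bar m(f)|\gg T^{-1/2}$. The test function can even be chosen in the fixed finite-dimensional space $E_{N_0}$.

The function $z\mapsto d(z,c([0,1])a_{-\tau})^\alpha$ has bounded $C^\alpha$ norm and vanishes on the curve. The $\epsilon$-neighbourhood of the curve has volume $O(T\epsilon^2)$, so this function is $\gg T^{-\alpha/2}$ on half of $M$. This gives the Hölder lower bound.

Let $(\phi_j)$ now be a real orthonormal eigenbasis of $\Delta$ on $L^2(M)$, with eigenvalues $\lambda_j$. For $N>N_0$, Theorem 2(ii) gives
$$\Lambda_N^2:=\sum_{0<\lambda_j\le N^2}\frac{|m(\phi_j)|^2}{\lambda_j}\ \ge\ 2\int_{N_0}^N|\bar m|_n^2\,\frac{dn}{n^3}\ \gg\ \frac{\log(N/N_0)}T.\tag{23}$$
Letting $N\to\infty$ shows that $\bar m$ is unbounded for $\|\cdot\|_1$. This completes (c).

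**Wasserstein upper bound.** We smooth by the heat flow, as in [AST]. Let $m'=e^{-\Delta/T}m$. The Gaussian upper bound for the heat kernel gives $d_2(m,m')\ll T^{-1/2}$. Peyre's inequality [P, Theorem 1], valid on any connected Riemannian manifold, states that
$$d_2(\mathrm{vol},m')\le2\sup\{|m'(f)-\mathrm{vol}(f)|:\|\nabla f\|\le1\}.$$
By Theorem 2(i), for $T\ge2$,
$$d_2(\mathrm{vol},m')^2\ll\sum_{\lambda_j>0}e^{-2\lambda_j/T}\frac{|m(\phi_j)|^2}{\lambda_j}\ll\sum_{N=1,2,4,\dots}e^{-N^2/(2T)}\frac{|\bar m|_N^2}{N^2}\ll\frac{\log T}T+\rho(T)^2.$$

**Wasserstein lower bound.** Take $N=T^{1/10}$ with $T$ large, and put
$$f=\Lambda_N^{-1}\sum_{0<\lambda_j\le N^2}\lambda_j^{-1}m(\phi_j)\phi_j.$$
Then $\|\nabla f\|=1$, $\bar m(f)=\Lambda_N$ and $\|f\|_{C^2}\ll\|f\|_4\ll N^3$. Taylor's formula along a minimising geodesic gives
$$|f(z')-f(z)|\le|\nabla f(z)|\,d(z,z')+CN^3d(z,z')^2.$$
Integrate against an optimal coupling in which $z$ has law $\mathrm{vol}$ and $z'$ has law $m$. With $\mathsf d=d_2(m,\mathrm{vol})$, Cauchy–Schwarz gives $\Lambda_N\le\mathsf d+CN^3\mathsf d^2$.

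Either $\mathsf d\ge N^{-3}=T^{-3/10}$, or $\mathsf d\gg\Lambda_N$. By (23), in both cases $\mathsf d\gg\sqrt{(\log T)/T}$. This proves (d), and with it Corollary 3. ∎

**Proof of Theorem 1.** The curve $s\mapsto h_t(p\exp\sigma sW)$, $0\le s\le1$, has constant tangent
$$Z=\sigma e^{-tU}We^{tU}=\sigma\big(vV+(x-2tv)X+(u+xt-vt^2)U\big).$$
Let $T=e^\tau$ be the operator norm of the matrix $Z$. Then $T\asymp t^2$ for $t\ge2$, and $T\ge\sigma|v|$. For (a) and (b) we may enlarge $\sigma$ so that $T\ge1$. For (c) and (d) we take $t_0$ large.

There is $k\in\mathrm{SO}(2)$ such that $k^{-1}Zk$ has zero diagonal. After a further rotation by $\pi/2$ if needed, its entry of largest modulus is the upper right one. Since $\det Z=\sigma^2\det W$, this means
$$k^{-1}Zk=\pm TU+\gamma T^{-1}V,\qquad|\gamma|=\sigma^2|\det W|.$$
So the curve $c(s)=h_t(p\exp\sigma sW)\,k\,a_\tau$ has tangent $\pm U+\gamma V$. After replacing $s$ by $1-s$ if the sign is negative, it is admissible, with $B$ independent of $p$ and $t$. Moreover
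$$I_S(f;p,t)=\sigma\,\bar m_{c,\mathbf 1_J}(\tau)(R_{k^{-1}}f)$$
for an interval $J$ of length $S/\sigma$. Right translation by $k$ is an isometry of $M$ that preserves $\mathrm{vol}$. Theorem 1 therefore follows from Corollary 3. ∎
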